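\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\sf\alph*)},topsep=3pt,leftmargin=*,itemsep=3pt}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ap}{A^p_\mu}
\newcommand{\Cm}{\mathcal{C}_\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opnorm}[1]{\lvert\mkern-1.5mu\lvert\mkern-1.5mu\lvert #1\rvert\mkern-1.5mu\rvert\mkern-1.5mu\rvert}

\begin{document}

\title[The algebra of analytic paraproducts]{The algebra of analytic paraproducts on Bergman spaces induced by arbitrary radial weights}
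\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic function $g$ on the unit disc generates the paraproducts $T_gf=\int_0^zfg'$, $S_gf=\int_0^zf'g$ and $M_gf=gf$. The bounded products of these operators have been described on Hardy spaces and on Bergman spaces with standard or smooth rapidly decreasing weights. We solve the boundedness problem for all linear combinations of such products, all radial weights $\omega$ and all $0<p<\infty$. On the functions of $A^p_\omega$ vanishing at the origin we prove that
\[
\Bigl\|\sum_{n=0}^NP_n(S_g)T_g^n\Bigr\|\simeq
\|P_0(g)\|_{H^\infty}+\sum_{n=1}^N\bigl\||P_n(g)|^{1/n}g'\bigr\|_{\mathcal C}^n,
\]
where the $P_n$ are polynomials and $\|\cdot\|_{\mathcal C}$ is a Carleson norm over a family of squares determined by the moments of $\omega$. The constants depend only on $p$, $N$ and the degrees of the $P_n$, and not on their coefficients or on the weight. In particular, we describe the symbols of bounded operators $T_g$ for every radial weight. The result also holds on $H^p$, where it answers a question of Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez.
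\end{abstract}
\maketitle

\section{Introduction}

We write $\H(\D)$ for the analytic functions on the unit disc $\D$, and $\H_0(\D)$ for those vanishing at $0$. A \emph{radial measure} will be a Borel probability measure $\mu$ on $(0,1]$ such that $\mu([r,1])>0$ for all $r<1$. For $0<p<\infty$, the space $\Ap$ is formed by the $f\in\H(\D)$ with
\[
\|f\|_p^p:=\int M_p^p(r,f)\,d\mu(r)<\infty,\quad\mbox{where}\quad
M_p^p(r,f):=\int_0^{2\pi}|f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}
\]
and $M_p(1,f):=\lim_{r\to1^-}M_p(r,f)$. The choice $d\mu=c\,r\omega(r)\,dr$ gives the Bergman space $A^p_\omega$ of an arbitrary radial weight $\omega$, and the unit mass at $1$ gives the Hardy space $H^p$. The norm of a linear operator $L$ on $\Ap$ is denoted by $\|L\|$, and its norm on $\Ap(0):=\Ap\cap\H_0(\D)$ by $\opnorm{L}$.

The \emph{analytic paraproducts} with symbol $g\in\H(\D)$ are
\[
M_gf=gf,\qquad T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad
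S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta.
\]
A product of $N$ of them is an \emph{$N$-letter $g$-word}, and a linear combination of $g$-words is a \emph{$g$-operator}. On $\H_0(\D)$ one has $M_g=S_g+T_g$ and $T_gS_g=S_gT_g-T_g^2$. Consequently (see \cite[\S3]{ACFPP1}), every $g$-operator has the form
\begin{equation}\label{eq:form}
L_g=\sum_{n=0}^NP_n(S_g)T_g^n\quad\mbox{on $\H_0(\D)$},
\end{equation}
for some $N\in\N$ and some polynomials $P_n$ with $\deg P_n\le N-n$.

It is classical that $T_g$ is bounded on $H^p$ exactly when $g\in BMOA$, and on the standard Bergman spaces exactly when $g$ is a Bloch function \cite{AC,AS1,AS2}. Descriptions are also known for rapidly decreasing weights \cite{PP} and for rapidly increasing weights \cite{PR}; see \cite{MP} for recent work on mixed norm spaces with doubling weights. For a general radial weight, \cite{CFPP1} restates the problem in terms of pointwise multipliers and points out that a description of the symbols is missing.

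The study of $g$-operators was begun by Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez \cite{ACFPP1,ACFPP2}. They characterized the bounded words on Hardy and standard Bergman spaces, and treated certain sums in which the term with the highest power of $S_g$ controls the others. The general $g$-operator was left open on those spaces too. The starting point of the present paper is the following theorem of Cascante, F\`abrega, Pascuas and Pel\'aez \cite[Theorem~1.1]{CFPP2}. Let $\omega=e^{-2\varphi}$ belong to their class $\mathcal{SW}$ of smooth rapidly decreasing weights. Then the norm on $A^p_{\omega^{p/2}}$ of an $N$-letter word with $n\ge1$ letters $T_g$ is comparable to
\begin{equation}\label{eq:source}
\biggl(\sup_{z\in\D}\frac{|g(z)|^{\frac Nn-1}|g'(z)|}{1+\varphi'(|z|)}\biggr)^n,
\end{equation}
and to $\|g\|_{H^\infty}^N$ if $n=0$. For arbitrary radial weights, the case $n=0$ is settled in \cite{CFPP1}, and the case in which $n$ divides $N$ is reduced there to the operator $T_{g^{N/n}}$.

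We remove the hypotheses on the weight and on the operator. The measure $\mu$ enters only through its moments $\mu_m:=\int r^m\,d\mu(r)$, $m\in[0,\infty)$, and the function
\[
E_\mu(r):=\sup_{m\ge0}\frac{r^m}{\mu_m}\qquad(0<r<1).
\]
Let $0<r<1$ and let $I$ be an interval of length $\delta\in(0,1]$. We call the square $\{re^{-t+i\theta}:0<t\le\delta,\ \theta\in I\}$ \emph{admissible} if $E_\mu(r)\le e\,E_\mu(re^{-\delta})$. For a measurable function $h$ on $\D$ put
\[
\|h\|_{\Cm}^2:=\sup_{Q\text{ admissible}}\ \frac1\delta\int_Q|h(z)|^2\log\frac r{|z|}\,dA(z),
\]
where $r$ and $\delta$ are the parameters of $Q$ and $dA$ is area measure. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be a radial measure, $0<p<\infty$, $g\in\H(\D)$, and let $L_g$ be as in \eqref{eq:form}. Then
\begin{equation}\label{eq:main}
\opnorm{L_g}\simeq\|P_0(g)\|_{H^\infty}+\sum_{n=1}^N\bigl\||P_n(g)|^{1/n}g'\bigr\|_{\Cm}^n,
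\end{equation}
with constants depending only on $p$ and $N$. In particular, each side is finite if and only if the other one is.
\end{theorem}

Thus the terms of \eqref{eq:form} never cancel: $\opnorm{L_g}\simeq\sum_n\opnorm{P_n(S_g)T_g^n}$. Here $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Unless we say otherwise, constants depend only on $p$ and $N$.

For $1\le s<\infty$, let $\B^s_\mu$ be the class of all $g\in\H(\D)$ such that
\[
\|g\|_{\B^s_\mu}:=\bigl\||g|^{s-1}g'\bigr\|_{\Cm}^{1/s}<\infty,
\]
and let $\B^\infty_\mu:=H^\infty$ with its usual norm. For words we obtain the next statement.

\begin{theorem}\label{thm:words}
Let $\mu$ be a radial measure, $0<p<\infty$ and $g\in\H(\D)$. Let $L_g$ be an $N$-letter $g$-word with exactly $n$ letters $T_g$, and let $s=N/n\in[1,\infty]$. Then
\[
\|L_g\|\simeq\opnorm{L_g}\simeq\|g\|_{\B^s_\mu}^N.
\]
\end{theorem}

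This contains \cite[Theorem~1.1]{CFPP2}. Indeed, in Section~\ref{sec:examples} we recover \eqref{eq:source} for a class of weights larger than $\mathcal{SW}$. To our knowledge, even the case $\|T_g\|\simeq\|g'\|_{\Cm}$ is new for general radial weights. It shows that the boundedness of $T_g$ on $A^p_\omega$ does not depend on $p$.

The classes $\B^s_\mu$ are nested, like their counterparts in \cite{ACFPP2,CFPP2}.

\begin{theorem}\label{thm:nested}
If $1\le s_1\le s_2\le\infty$, then $\|g\|_{\B^{s_1}_\mu}\le C\|g\|_{\B^{s_2}_\mu}$ for all $g\in\H(\D)$ and all radial measures $\mu$, where $C$ is an absolute constant.
\end{theorem}

It turns out that these classes suffice for the whole algebra.

\begin{corollary}\label{cor:all}
Let $L_g$ be a $g$-operator satisfying \eqref{eq:form}, where either $P_0$ is not constant or $P_n\ne0$ for some $n\ge1$. Put $s=\infty$ if $P_0$ is not constant, and otherwise
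\[
s=1+\max\Bigl\{\frac{\deg P_n}n:\ n\ge1,\ P_n\ne0\Bigr\}.
\]
Then, for every radial measure $\mu$ and $0<p<\infty$, $L_g$ is bounded on $\Ap$ if and only if it is bounded on $\Ap(0)$, if and only if $g\in\B^s_\mu$.
\end{corollary}

For example, let $L_g=\sum_{k=0}^nS_g^kT_gR_k(T_g)$ on $\H_0(\D)$, where the $R_k$ are polynomials and $R_n(0)\ne0$. Then $s=n+1$, so $L_g$ is bounded on $H^p$ if and only if $g^{n+1}\in BMOA$. This answers \cite[Question~1.3]{ACFPP1} affirmatively.

The proof has to deal with two difficulties. The first is that a general $g$-operator has no dominant term. We encode $L_g$ in a polynomial $K$ of two variables and attach to $K$ a conformal metric $\lambda(w)|dw|$ on $\C$. The norm of $L_g$ is then governed by $\|\lambda(g)g'\|_{\Cm}$. The second is that the Littlewood--Paley formula and the Bergman kernel estimates used in \cite{CFPP2} are not available for general weights. We use instead the convex duality between $\log\mu_m$ and $\log E_\mu(e^x)$, which yields both a maximal inequality and polynomial test functions.

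Several ideas are borrowed. The dilation of the symbol, and the passage to an integer power before applying Calder\'on's theorem, come from \cite{ACFPP1,ACFPP2}. The lower estimate combines a rescaling in the manner of Zalcman \cite{Z} with the John--Str\"omberg form of the John--Nirenberg argument \cite{St}. The choice of frequencies in the test functions is akin to Lusky's blocks \cite{Lu}.

Section~\ref{sec:aux} collects the tools on moments, kernels and polynomials. Section~\ref{sec:symbols} studies $\|\cdot\|_{\Cm}$ and proves Theorem~\ref{thm:nested}. In Section~\ref{sec:reduction} the other results above are reduced to two estimates, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:examples} contains examples.

\section{Auxiliary results}\label{sec:aux}

By a \emph{log-subharmonic} function we mean a continuous $u\ge0$ on $\D$ such that $\log u$ is subharmonic or $u\equiv0$. This class is stable under products, positive powers and finite maxima. If $u\not\equiv0$ belongs to it, then $\log M_p^p(e^x,u)$ is a convex non-decreasing function of $x<0$, by Hardy's convexity theorem. We define $\|u\|_p$ as for analytic functions.

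\subsection{Properties of the function $\Psi$}
Let $\nu$ be the image of $\mu$ under $r\mapsto\log r$, and put
\[
\Lambda(m):=\log\mu_m\quad(m\ge0),\qquad
\Psi(x):=\sup_{m\ge0}\bigl(mx-\Lambda(m)\bigr)\quad(x\in\R).
\]
The function $\Lambda$ is convex, non-increasing, smooth on $(0,\infty)$, and $\Lambda(0)=0$. The function $\Psi$ is convex, non-decreasing and non-negative. Moreover, $\Psi(x)=\log E_\mu(e^x)$ for $x<0$, and $\Psi(x)=\infty$ for $x>0$.

\begin{proposition}\label{prop:Psi}
\leavevmode
\begin{enumerate}
\item $\nu([x,0])\le e^{-\Psi(x)}$ for $x\le0$. Hence $\Psi$ is finite and continuous on $(-\infty,0)$, and $\nu(\{\Psi\ge t\})\le e^{-t}$ for $t\ge0$.
\item If $m>0$, then $\Lambda(m)=\max_x\bigl(mx-\Psi(x)\bigr)$, and the maximum is attained at $x_m:=\Lambda'(m)\le0$.
\item $M_p^p(e^x,f)\le e^{\Psi(x)}\|f\|_p^p$ for $x<0$ and $f\in\H(\D)$.
\end{enumerate}
\end{proposition}

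\begin{proof}
Part a) follows from $\mu_m\ge e^{mx}\nu([x,0])$. By definition, $mx-\Psi(x)\le\Lambda(m)$. Equality holds at $x_m$, because the concave function $k\mapsto kx_m-\Lambda(k)$ is maximal at $k=m$. This is b). For c), let $f\not\equiv0$ and let $m\ge0$ be the slope of a supporting line of $y\mapsto\log M_p^p(e^y,f)$ at $x$. Then
\[
\|f\|_p^p\ge M_p^p(e^x,f)\int e^{m(y-x)}\,d\nu(y)\ge M_p^p(e^x,f)\,e^{-\Psi(x)}.\qedhere
\]
\end{proof}

The proof of the next maximal inequality uses the approximation of log-convex functions by sums of exponentials. That approximation is known (see \cite{CK,AD}), and we include the version we need.

\begin{proposition}\label{prop:hardy}
Let $Y$ be a positive, non-decreasing and log-convex function on $(-\infty,0)$, let $Y(0):=\lim_{x\to0^-}Y(x)$, and define
\[
\widetilde Y(x):=\sup_{y<x}Y(y)\,e^{(\Psi(x)-\Psi(y))/2}\qquad(x\le0).
\]
Then $\int\widetilde Y\,d\nu\le C\int Y\,d\nu$, where $C$ is an absolute constant.
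\end{proposition}

\begin{proof}
First let $Y(x)=e^{mx}$ with $m>0$. The concave function $my-\Psi(y)/2$ is maximal at $x_*=x_{2m}$. So $\widetilde Y(x)\le Y(x)$ for $x\le x_*$, and $\widetilde Y(x)\le e^{mx_*}e^{(\Psi(x)-\Psi(x_*))/2}$ for $x>x_*$. By Proposition~\ref{prop:Psi},
\[
\int_{\{x>x_*\}}\widetilde Y\,d\nu\le e^{mx_*-\Psi(x_*)}\Bigl(1+\frac12\int_0^\infty e^{t/2}e^{-t}\,dt\Bigr)\le2\mu_m.
\]
If $m=0$, then $\int\widetilde Y\,d\nu\le\int e^{\Psi/2}\,d\nu\le2$. Since $Y\mapsto\widetilde Y$ is sublinear, the inequality holds with $C=3$ for all finite sums $\sum e^{\ell_i}$, where the $\ell_i$ are non-decreasing affine functions.

By monotone convergence, it remains to consider $Y=e^\phi$, where $\phi$ is the maximum of finitely many non-decreasing affine functions on $\R$. We show that $Y$ is comparable to a sum of the above type.

Let $\ell_1$ be the leftmost affine piece of $\phi$, let $c_1$ be a point where $\phi=\ell_1$, and put $a_0=-\infty$. Given $\ell_i$, let $a_i:=\sup\{x:\phi(x)\le\ell_i(x)+1\}$, and stop if $a_i=\infty$. Otherwise, let $\ell_{i+1}$ be the affine minorant of $\phi$ of largest slope with $\ell_{i+1}(a_i)=\ell_i(a_i)$. Its slope is at least $\phi'(a_i^+)$, so $\phi-\ell_{i+1}\ge1$ on $(-\infty,a_i]$. Either $\ell_{i+1}$ touches $\phi$ at a vertex $c_{i+1}\in(a_i,a_{i+1})$, or it is parallel to the last piece of $\phi$, in which case $a_{i+1}=\infty$. Hence the process stops, and $\phi\le\ell_i+1$ between $a_{i-1}$ and $a_i$.

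The function $\ell_{i+1}-\ell_i$ is increasing. It is at most $-1$ at $c_i$, and so to the left of $a_{i-1}$. When $a_{i+1}<\infty$, it is at least $1$ at $c_{i+1}$, and so to the right of $a_{i+1}$. It follows that $\ell_i\le\phi+1-|i-k|$ between $a_{k-1}$ and $a_k$. Therefore $e^{-1}Y\le\sum_ie^{\ell_i}\le6Y$.
\end{proof}

\subsection{Operator theoretic results}
For $f\in\H_0(\D)$, differentiation and induction on $n$ give
\begin{equation}\label{eq:Tn}
T_g^nf(z)=\frac1{n!}\int_0^z\bigl(g(z)-g(\zeta)\bigr)^nf'(\zeta)\,d\zeta.
\end{equation}
Since $(P(S_g)f)'=P(g)f'$, one more differentiation shows that the operator \eqref{eq:form} is given by
\begin{equation}\label{eq:kernel}
L_gf(z)=\int_0^zK\bigl(g(z),g(\zeta)\bigr)f'(\zeta)\,d\zeta\qquad(f\in\H_0(\D)),
\end{equation}
where
\begin{equation}\label{eq:K}
K(u,v):=P_0(v)+\sum_{n=1}^N\int_v^uP_n(w)\frac{(w-v)^{n-1}}{(n-1)!}\,dw.
\end{equation}
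We call $K$ the \emph{kernel} of \eqref{eq:form}. It is a polynomial of degree at most $N$, and $K(w,w)=P_0(w)$.

Put $g_\tau(z):=g(\tau z)$. The next lemma is a version of \cite[Proposition~4.3]{ACFPP1}.

\begin{lemma}\label{lem:dilation}
$\opnorm{L_{g_r}}\le\opnorm{L_g}$ for $0<r<1$.
\end{lemma}

\begin{proof}
If $|\tau|=1$, then $L_{g_\tau}f=(L_gf_{\bar\tau})_\tau$, so $\opnorm{L_{g_\tau}}=\opnorm{L_g}$. For fixed $z\in\D$, the function $\tau\mapsto L_{g_\tau}f(z)$ is analytic near $\overline\D$. Hence $|L_{g_r}f(z)|^p$ is at most the Poisson integral at $r$ of $\tau\mapsto|L_{g_\tau}f(z)|^p$. Now integrate in $z$.
\end{proof}

\subsection{Estimates for polynomials}
We write $\|P\|$ for the largest modulus of the coefficients of a polynomial $P$, and we put $c_N:=\frac1{3(N+1)}$.

\begin{lemma}\label{lem:minmod}
Let $P$ be a polynomial of one variable with $\deg P\le N$, and let $R\ge1$. Then there is an interval $[\rho,\rho+c_N]\subset[R,2R]$ such that
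\[
|P(u)|\gtrsim\max_{|w|\le R}|P(w)|\ge\|P\|\qquad(\rho\le|u|\le\rho+c_N).
\]
\end{lemma}

\begin{proof}
Assume $P\ne0$ and divide $[R,2R]$ into $N+1$ equal intervals. The interior of one of them does not contain the modulus of any zero of $P$. If $|u|$ lies in its middle third, $|w|\le R$ and $P(a)=0$, then $|w-a|\le|u-a|+3R\le(1+3/c_N)|u-a|$. Multiply over the zeros. The last inequality is Cauchy's estimate.
\end{proof}

Now let $K$ be a non-constant kernel. Write
\[
K(b+u,b+v)=\sum_{\alpha}k_\alpha(b)u^{\alpha_1}v^{\alpha_2},\qquad
\lambda(b)=\lambda_K(b):=\max_{1\le|\alpha|\le N}|k_\alpha(b)|^{1/|\alpha|}.
\]
The $k_\alpha$ are polynomials, and $\lambda$ is positive and continuous on $\C$. Also, $\lambda(g)$ is log-subharmonic for $g\in\H(\D)$. Let $\varrho$ be the distance on $\C$ induced by the metric $\lambda(w)|dw|$. We will often use the rescaled kernel
\[
K_b(u,v):=K\Bigl(b+\frac u{\lambda(b)},\,b+\frac v{\lambda(b)}\Bigr),\quad\mbox{which satisfies}\quad\|K_b-K_b(0,0)\|=1.
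\]

\begin{proposition}\label{prop:lambda}
For all $b,w\in\C$ we have:
\begin{enumerate}
\item $\lambda(b)\simeq\max\bigl\{|P_n^{(j)}(b)|^{1/(n+j)}:1\le n+j\le N\bigr\}$.
\item $\lambda(b)\,X^{-N}\lesssim\lambda(w)\lesssim\lambda(b)\,X^N$, where $X=1+\lambda(b)|w-b|$.
\item $\lambda(b)|w-b|\lesssim\varrho(w,b)\lesssim X^{N+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $e_{j,n}$ be the kernel of $S_g^jT_g^n$. It is homogeneous of degree $j+n$, and it is divisible by $(u-v)^n$ but not by $(u-v)^{n+1}$. So the $e_{j,n}$ with $j+n=k$ form a basis of the homogeneous polynomials of degree $k$. By \eqref{eq:K}, the part of degree $k$ of $K(b+u,b+v)$ is $\sum_{j+n=k}P_n^{(j)}(b)\,e_{j,n}/j!$, and a) follows.

b) We have $\lambda_K(w)/\lambda_K(b)=\lambda_{K_b}(w')$, where $w'=\lambda(b)(w-b)$. Translation by $(w',w')$ acts on the polynomials of degree at most $N$ modulo constants. This map and its inverse have norm $\lesssim(1+|w'|)^N$, which gives b).

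c) The upper estimate follows from b), by integration along a segment. For the lower one, let $R=|w-b|>0$ and choose $\alpha$ with $\lambda(b)=|k_\alpha(b)|^{1/|\alpha|}$. Let $r_i>0$ be the distances from $b$ to the zeros of $k_\alpha$. The set $J$ of those $t\in[0,R]$ with $|t-r_i|\ge R/(4N)$ for all $i$ has measure at least $R/2$. If $|u-b|=t\in J$, then
\[
\frac{|k_\alpha(u)|}{|k_\alpha(b)|}\ge\prod_i\frac{|t-r_i|}{r_i}\ge\prod_i\frac{|t-r_i|}{R+|t-r_i|}\ge(4N+1)^{-N},
\]
so $\lambda(u)\gtrsim\lambda(b)$. Finally, every curve from $b$ to $w$ has length at least $R/2$ inside $\{u:|u-b|\in J\}$.
\end{proof}

\section{Classes of symbols}\label{sec:symbols}

It is convenient to use the variable $z=e^\zeta$, $\Re\zeta<0$. An interval $[x-\delta,x]\subset(-\infty,0)$ is \emph{admissible} if $0<\delta\le1$ and $\Psi(x)-\Psi(x-\delta)\le1$. Since $\Psi$ is convex and non-decreasing, \emph{subintervals and left translates of admissible intervals are admissible}. The admissible squares of the Introduction correspond to the squares
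\[
Q=Q(x,I):=\{x-t+i\theta:0<t\le\delta,\ \theta\in I\},\qquad|I|=\delta,
\]
with $[x-\delta,x]$ admissible. Put $h^\flat(\zeta):=|e^\zeta h(e^\zeta)|$ and $dA_x(\zeta):=(x-\Re\zeta)\,dA(\zeta)$. Then
\[
\|h\|_{\Cm}^2=\sup_{Q\text{ admissible}}\frac1\delta\int_Q(h^\flat)^2\,dA_x.
\]
We always write $G(\zeta):=g(e^\zeta)$, so that $(\lambda(g)g')^\flat=\lambda(G)|G'|$. Dilating $g$ amounts to translating $G$, and therefore
\begin{equation}\label{eq:dilC}
\|\lambda(g_r)(g_r)'\|_{\Cm}\le\|\lambda(g)g'\|_{\Cm}\qquad(0<r<1).
\end{equation}
Let $\frac12Q:=Q(x,\frac12I)$, where $\frac12I$ is the middle half of $I$, and define the seminorm
\[
[h]^2:=\sup_{Q\text{ admissible}}\frac1\delta\int_{\frac12Q}(h^\flat)^2\,dA_x\le\|h\|_{\Cm}^2.
\]

\begin{lemma}\label{lem:half}
Let $h$ be log-subharmonic. If $[x-\delta,x]$ is admissible, then
\begin{equation}\label{eq:pointwise}
h^\flat(x-t+i\theta)\lesssim[h]\,\delta^{-1}e^{-t}\qquad(t\ge\delta/4,\ \theta\in\R).
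\end{equation}
Moreover, $\|h\|_{\Cm}\simeq[h]$. The constants are absolute.
\end{lemma}

\begin{proof}
For $t=\delta/4$, apply the sub-mean value inequality to $(h^\flat)^2$ on a disc of radius $\delta/8$. For larger $t$, apply the maximum principle to $h$. Finally, the part $t\le\delta/2$ of an admissible square is the union of two squares $\frac12Q'$ with $Q'$ admissible, and \eqref{eq:pointwise} takes care of the remaining part.
\end{proof}

\begin{lemma}\label{lem:green}
For each square $Q=Q(x,I)$ there is a function $\chi$ such that $\one_{\frac12Q}\le\chi\le1$ and
\[
\Bigl|\int_Q\chi\,\Delta U\,dA_x\Bigr|\lesssim\int_I\,\sup_{0<t\le\delta}|U(x-t+i\theta)|\,d\theta\qquad(U\in C^2(\overline Q)).
\]
\end{lemma}

\begin{proof}
Take $\chi$ smooth, vanishing near the three sides of $Q$ which are not on $\Re\zeta=x$, and with $|\nabla^k\chi|\lesssim\delta^{-k}$ for $k=1,2$. With $t=x-\Re\zeta$, Green's formula gives
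\[
\int_Qt\chi\,\Delta U\,dA=\int_QU\Delta(t\chi)\,dA+\int_I(U\chi)(x+i\theta)\,d\theta.
\]
Since $|\Delta(t\chi)|\lesssim1/\delta$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bump}
Let $0<a<b$ and $f\in\H(\D)$. Then
\[
[\one_{\{|f|\le a\}}f']\le C\bigl(1+\|\one_{\{a\le|f|\le b\}}f'\|_{\Cm}\bigr),
\]
where $C$ depends only on upper bounds for $b$ and $1/(b-a)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a smooth real function with $\Theta(w)=|w|^2$ for $|w|\le a$, $\Theta(w)=0$ for $|w|\ge b$, and $|\Theta|+|\Delta\Theta|\le C$. If $F(\zeta)=f(e^\zeta)$ and $U=\Theta\circ F$, then $|U|\le C$ and
\[
\Delta U\ge\bigl(4\cdot\one_{\{|F|\le a\}}-C\,\one_{\{a\le|F|\le b\}}\bigr)|F'|^2.
\]
Now apply Lemma~\ref{lem:green}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nested}}]
By homogeneity we may assume that $\|g\|_{\B^{s_2}_\mu}\le1$, and we may also assume that $s_1<\infty$. Then $\|\one_{\{|g|\ge2\}}g'\|_{\Cm}\le1$, so Lemmas~\ref{lem:bump} and~\ref{lem:half} give $\|g'\|_{\Cm}\le C$. It remains to note that $|g|^{s_1-1}\le1+|g|^{s_2-1}$ if $s_2<\infty$, and that $|g|^{s_1-1}\le1$ if $s_2=\infty$.
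\end{proof}

The same idea connects the right-hand side of \eqref{eq:main} with $\lambda$.

\begin{proposition}\label{prop:selfimprove}
Assume that $K$ is not constant and that the right-hand side of \eqref{eq:main} is at most $1$. Then $\|\lambda(g)g'\|_{\Cm}\lesssim1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lambda}~a), we may assume that \eqref{eq:form} has only one term, $P(S_g)T_g^n$. For $b\in\C$ put $P^b(u):=\lambda(b)^{-n}P(b+u/\lambda(b))$. The same proposition shows that $\|P^b\|\simeq1$ if $n\ge1$, and that $\|P^b-P^b(0)\|\simeq1$ if $n=0$.

Let $n=0$, $b=g(0)$ and $f=\lambda(b)(g-b)$. Then $|P^b(f)|\le1$, while $\max_{|w|\le R}|P^b(w)|\gtrsim R$ for $R\ge1$. If $R$ is a large enough constant, Lemma~\ref{lem:minmod} shows that $f$ omits a circle $|u|=\rho\le2R$. As $f(0)=0$, we get $|f|\le2R$. Hence $\lambda(g)|g'|\lesssim|f'|$ by Proposition~\ref{prop:lambda}~b), and $\|f'\|_{\Cm}\lesssim1$ by Theorem~\ref{thm:nested}.

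Let $n\ge1$ and $b\in\C$. If $P^b$ has no zeros in $\D$, then $|P^b|\le2^N|P^b(0)|$ on $\D$, so $\lambda(b)\lesssim|P(b)|^{1/n}$. Otherwise $P$ has a zero $a$ with $\lambda(b)|a-b|\le1$. In that case $\lambda(a)\simeq\lambda(b)$, and $\lambda(a)|b-a|\le R$ for a constant $R\ge1$. Therefore
\[
\lambda(g)|g'|\lesssim|P(g)|^{1/n}|g'|+\sum_{P(a)=0}\one_{\{|f^a|\le R\}}|(f^a)'|,\qquad f^a:=\lambda(a)(g-a).
\]
Let $\rho$ be given by Lemma~\ref{lem:minmod} for $P^a$ and $R$. Then
\[
\one_{\{\rho\le|f^a|\le\rho+c_N\}}|(f^a)'|\lesssim|P^a(f^a)|^{1/n}|(f^a)'|=|P(g)|^{1/n}|g'|.
\]
So Lemma~\ref{lem:bump} gives $[\lambda(g)g']\lesssim1$, and we conclude by Lemma~\ref{lem:half}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Reduction to estimates in terms of $\lambda$}\label{sec:reduction}

The remaining results of the Introduction follow from the next two theorems. In both of them, $K$ is a non-constant kernel and $\lambda=\lambda_K$.

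\begin{theorem}\label{thm:upper}
If $\|\lambda(g)g'\|_{\Cm}\le A$, then there is $C=C(p,N,A)$ such that
\[
\|\lambda(g)^n\,T_g^nf\|_p\le C\|f\|_p\qquad(f\in\Ap,\ 1\le n\le N).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is $\varepsilon=\varepsilon(p,N)>0$ such that $\opnorm{L_g}\le\varepsilon$ implies $\|P_0(g)\|_{H^\infty}\le1$ and $\|\lambda(g)g'\|_{\Cm}\lesssim1$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
If $K$ is constant, then $P_0$ is constant and the other $P_n$ vanish, so \eqref{eq:main} is trivial. Assume that $K$ is not constant. Both sides of \eqref{eq:main} are homogeneous of degree one in $(P_0,\dots,P_N)$.

If $\opnorm{L_g}\le\varepsilon$, the right-hand side is $\lesssim1$ by Theorem~\ref{thm:lower}, since $|P_n|^{1/n}\lesssim\lambda$ for $n\ge1$.

Conversely, suppose that the right-hand side is at most $1$. We have $K(u,v)=\sum_nk_{(0,n)}(u)(v-u)^n$, so \eqref{eq:Tn} and \eqref{eq:kernel} give
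\[
|L_gf|\le|P_0(g)f|+\sum_{n=1}^Nn!\,\lambda(g)^n|T_g^nf|\qquad(f\in\H_0(\D)).
\]
Hence $\opnorm{L_g}\lesssim1$, by Proposition~\ref{prop:selfimprove} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:words}}]
The two identities preceding \eqref{eq:form} show that $L_g=\sum_{k=n}^Na_kS_g^{N-k}T_g^k$ on $\H_0(\D)$, where $a_n=1$ and the $a_k$ do not depend on $g$ (see \cite[Theorem~3.1]{ACFPP2}). By Theorems~\ref{thm:main} and~\ref{thm:nested},
\[
\opnorm{L_g}\simeq\sum_{k=n}^N|a_k|\,\|g\|^N_{\B^{N/k}_\mu}\simeq\|g\|^N_{\B^s_\mu}.
\]
As $|f(0)|\le\|f\|_p$, we have $\opnorm{L_g}\le\|L_g\|\lesssim\opnorm{L_g}+\|L_g1\|_p$. By homogeneity, it remains to prove that $\|L_g1\|_p\lesssim1$ when $\|g\|_{\B^s_\mu}\le1$.

On functions of the form $R(g,g(0))$, the letters $M_g$, $S_g$ and $T_g$ replace the polynomial $R(u,v)$ by $uR(u,v)$, $\int_v^uw\,\partial_wR(w,v)\,dw$ and $\int_v^uR(w,v)\,dw$, respectively. So $L_g1=R(g,g(0))$, with $R$ homogeneous of degree $N$ and divisible by $(u-v)^n$. This settles the case $n=0$. If $n\ge1$, let $\lambda$ correspond to $S_g^{N-n}T_g^n$, so that $\lambda(w)\simeq\max(1,|w|^{s-1})$. Since $T_g^k1=(g-g(0))^k/k!$, we obtain
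\[
|L_g1|\lesssim\sum_{k=n}^N|g|^{N-k}|g-g(0)|^k\lesssim\sum_{k=n}^N\lambda(g)^k|T_g^k1|.
\]
Now apply Proposition~\ref{prop:selfimprove} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:all}}]
In this proof, constants may depend on the $P_n$. Suppose that $\opnorm{L_g}<\infty$. If $s=\infty$, then $P_0(g)$ is bounded, and so is $g$. If $s<\infty$, apply Theorem~\ref{thm:lower} to a small multiple of $L_g$. For that multiple $\lambda(w)\simeq(1+|w|)^{s-1}$, by Proposition~\ref{prop:lambda}~a), so $g\in\B^s_\mu$.

Conversely, let $g\in\B^s_\mu$. Then $g\in\B^1_\mu$ by Theorem~\ref{thm:nested}, so the right-hand side of \eqref{eq:main} is finite. Moreover, $T_g$ is bounded on $\Ap$ by Theorem~\ref{thm:words}. The function $L_g1$ is a polynomial in $g$, hence a linear combination of the functions $T_g^k1\in\Ap$. Thus $\|L_g\|<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

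Let $\Gamma_x(\theta):=\{x-t+i\theta':|\theta'-\theta|<t\}$. For a $2\pi i$-periodic function $V$ on $\{\Re\zeta<x\}$, put
\[
\mathcal A_xV(\theta):=\Bigl(\int_{\Gamma_x(\theta)}|V|^2\,dA\Bigr)^{1/2},\qquad
\mathcal N_xV(\theta):=\sup_{\Gamma_x(\theta)}|V|.
\]
We use three known inequalities. They hold for $0<p<\infty$, with $L^p=L^p(0,2\pi)$ and constants depending only on $p$. The first is Calder\'on's area theorem \cite{Ca,FS}: if $f\in\H_0(\D)$ and $x<0$, then
\begin{equation}\label{eq:calderon}
M_p(e^x,f)\lesssim\|\mathcal A_x(f')^\flat\|_{L^p}.
\end{equation}
(The image of $\Gamma_x(\theta)$ under $\exp$ contains a Stolz region of fixed aperture.) The second is the non-tangential maximal theorem: if $u$ is log-subharmonic and $U(\zeta)=u(e^\zeta)$, then
\begin{equation}\label{eq:max}
\|\mathcal N_xU\|_{L^p}\lesssim M_p(e^x,u).
\end{equation}
It follows, as usual, by majorizing $u^{p/2}$ by its Poisson integral. The third is the inclusion $T^\infty_2\cdot T^p_\infty\subset T^p_2$ for tent spaces, due to Cohn and Verbitsky \cite{CV}:
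\begin{equation}\label{eq:tent}
\|\mathcal A_x(VU)\|_{L^p}\lesssim\Bigl(\sup_I\frac1{|I|}\int_{Q(x,I)}|V|^2\,dA_x\Bigr)^{1/2}\|\mathcal N_xU\|_{L^p},
\end{equation}
where $I$ runs over all bounded intervals. This periodic form follows from the half-plane form by cutting $U$ off to $\{t<R,\ |\theta|<R^2\}$ and letting $R\to\infty$.

\begin{proposition}\label{prop:key}
Let $f\in\H_0(\D)$, and let $h$ and $u$ be log-subharmonic functions with $|f'|\le hu$. Then $\|f\|_p\le C_p\|h\|_{\Cm}\|u\|_p$ for every $0<p<\infty$.
\end{proposition}

\begin{proof}
Assume that $\|h\|_{\Cm}=1$ and $u\not\equiv0$. Put $U(\zeta)=u(e^\zeta)$ and $Y(x)=M_p^p(e^x,u)$. By Proposition~\ref{prop:hardy}, it suffices to prove that
\begin{equation}\label{eq:goal}
M_p^p(e^x,f)\lesssim\widetilde Y(x)\qquad(x<0).
\end{equation}
Indeed, $\widetilde Y$ is non-decreasing, so \eqref{eq:goal} then holds at $x=0$ as well.

Let $y_0=x$ and $y_j=\inf\{y:\Psi(y)\ge\Psi(x)-j/2\}$ for $j\ge1$. Only finitely many $y_j$ differ from $-\infty$, and we consider only those indices. For them $\Psi(y_j)=\Psi(x)-j/2$, so $Y(y_j)\le e^{-j/4}\widetilde Y(x)$. Let $\Sigma_j=\{y_{j+2}<\Re\zeta<y_j\}$ and $\delta=\min(1,y_j-y_{j+2})$. The interval $[y_j-\delta,y_j]$ is admissible, and therefore
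\[
\int_{Q(y_j,I)}\one_{\Sigma_j}(h^\flat)^2\,dA_{y_j}\lesssim|I|\quad\mbox{for every interval $I$}.
\]
This is clear when $|I|\le\delta$. When $|I|>\delta$, cover the part within distance $\delta$ of the line $\Re\zeta=y_j$ by at most $2|I|/\delta$ admissible squares. The rest meets $\Sigma_j$ only if $\delta=1$, and then \eqref{eq:pointwise} applies. By \eqref{eq:tent} and \eqref{eq:max}, the function $a_j:=\mathcal A_{y_j}(\one_{\Sigma_j}h^\flat U)$ satisfies
\begin{equation}\label{eq:aj}
\|a_j\|_{L^p}^p\lesssim Y(y_j)\le e^{-j/4}\,\widetilde Y(x).
\end{equation}

By convexity, the gaps $d_j=y_j-y_{j+1}$ are non-decreasing, so $x-y_j\le jd_j$. Let $j\ge1$ and $y_{j+2}<y\le y_{j+1}$. If $y+i\theta'\in\Gamma_x(\theta)$, then $|\theta'-\theta|<(y_j-y)+jd_j$, and $y_j-y\ge d_j$. So $y+i\theta'\in\Gamma_{y_j}(\theta+kd_j)$ for some integer $k$ with $|k|\le j$. It follows that
\[
\mathcal A_x(h^\flat U)(\theta)\le a_0(\theta)+\sum_{j\ge1,\ d_j<\infty}\ \sum_{|k|\le j}a_j(\theta+kd_j).
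\]
The functional $\|\cdot\|_{L^p}^{\min(1,p)}$ is subadditive and translation invariant, and the bounds \eqref{eq:aj} decay exponentially in $j$. Hence $\|\mathcal A_x(h^\flat U)\|_{L^p}^p\lesssim\widetilde Y(x)$, and \eqref{eq:calderon} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[{\bf Last step in the proof of Theorem~\ref{thm:upper}}]
For $0<t\le1$ we have $t\lambda_K\le\lambda_{tK}\le t^{1/N}\lambda_K$. Replacing $K$ by $tK$, we may assume that $A$ is as small as we wish in terms of $p$ and $N$. By \eqref{eq:dilC} and monotone convergence, we may also replace $f$ and $g$ by $f_r$ and $g_r$. Then the log-subharmonic functions $u_n:=\lambda(g)^n|T_g^nf|$ are bounded.

Let $d=N!$ and $1\le n\le N$. For $1\le|\alpha|\le N$ define
\[
f_\alpha:=k_\alpha(g)^{nd/|\alpha|}\,(T_g^nf)^d\in\H_0(\D),\quad\mbox{so that}\quad\max_\alpha|f_\alpha|=u_n^d.
\]
The derivative $k_\alpha'$ is a linear combination of the $k_\gamma$ with $|\gamma|=|\alpha|+1$, so $|k_\alpha'|\lesssim\lambda^{|\alpha|+1}$. Since $(T_g^nf)'=g'T_g^{n-1}f$, we get
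\[
|f_\alpha'|\lesssim\lambda(g)|g'|\,\bigl(u_n^d+u_n^{d-1}u_{n-1}\bigr)\le2\lambda(g)|g'|\,\max(u_n,u_{n-1})^d.
\]
Proposition~\ref{prop:key}, with exponent $p/d$, now gives
\[
\|u_n\|_p^p\le\sum_\alpha\|f_\alpha\|_{p/d}^{p/d}\lesssim A^{p/d}\bigl(\|u_n\|_p^p+\|u_{n-1}\|_p^p\bigr).
\]
For small $A$ this yields $\|u_n\|_p\le\|u_{n-1}\|_p$. As $u_0=|f|$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Throughout this section we assume that $\opnorm{L_g}\le\varepsilon\le1$. If $f\in\H_0(\D)$ and $F(\zeta)=f(e^\zeta)$, then \eqref{eq:kernel} reads
\[
\LL F(\zeta):=L_gf(e^\zeta)=\int_{-\infty}^0K\bigl(G(\zeta),G(\zeta+t)\bigr)F'(\zeta+t)\,dt.
\]
We first construct test functions, then prove a pointwise bound for $\lambda(G)|G'|$, and finally improve it to a Carleson estimate.

\subsection{Test functions}
Let $\kappa:=\lceil2/p\rceil$. For $n,q\in\N$ and a choice of sign such that $n':=n\pm\kappa(q-1)\ge1$, put
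\[
\Phi^\pm_{n,q}(\xi):=e^{n\xi}\Bigl(\frac1q\sum_{k=0}^{q-1}e^{\pm k\xi}\Bigr)^\kappa.
\]
This is a convex combination of exponentials $e^{k\xi}$, with $k$ an integer between $n$ and $n'$. When $\Psi(x)<\infty$ we also put
\[
\mathcal E_x(m):=\Lambda(m)-mx+\Psi(x)\ge0\qquad(m\ge0).
\]

\begin{lemma}\label{lem:test}
Assume that $\mathcal E_x(pn)\le1$ and $\mathcal E_x(pn')\le1$. Let $\theta_0\in\R$ and $F(\zeta)=\Phi^\pm_{n,q}(\zeta-x-i\theta_0)$. Then
\[
\int_0^{2\pi}|\LL F(y+i\theta)|^p\,d\theta\lesssim\frac{\varepsilon^p}q\,e^{\Psi(y)-\Psi(x)}\qquad(y<0).
\]
\end{lemma}

\begin{proof}
We have $F(\zeta)=f(e^\zeta)$ for a polynomial $f\in\H_0(\D)$. Since $\kappa p\ge2$, Parseval's identity gives $M_p^p(e^x,f)\le1/q$. Now $z^{-\min(n,n')}f$ is a polynomial in $z$, and $z^{-\max(n,n')}f$ is a polynomial in $1/z$. So the monotonicity of integral means yields
\[
M_p^p(e^y,f)\le\frac1q\bigl(e^{pn(y-x)}+e^{pn'(y-x)}\bigr)\qquad(y\in\R).
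\]
Integrating against $\nu$, we get $\|f\|_p^p\le2e\,q^{-1}e^{-\Psi(x)}$. Now apply Proposition~\ref{prop:Psi}~c) to $L_gf$.
\end{proof}

For $j\in\N$, let $\mathcal F_j$ be the set of functions $\phi(\xi)=\int e^{\tau\xi}\,d\sigma(\tau)$, where $\sigma$ is a probability measure on $[(4j-1)\kappa,(4j+2)\kappa]$. Note that these intervals are pairwise disjoint.

\begin{lemma}\label{lem:point}
Let $[y,y+\delta]$ be admissible, $\zeta_0=y+i\theta_0$, and $j\in\N$. Then there is $\phi\in\mathcal F_j$ such that
\[
\Bigl|\int_{-\infty}^0K\bigl(G(\zeta_0+\delta\xi),G(\zeta_0+\delta(\xi+t))\bigr)\,\phi'(\xi+t)\,dt\Bigr|\lesssim\varepsilon\qquad(\Re\xi\le-1).
\]
\end{lemma}

\begin{proof}
Let $n=\lceil4\kappa j/\delta\rceil$ and $x=x_{pn}$, so that $\mathcal E_x(pn)=0$. The function $\Psi$ has a supporting line of slope $pn>1/\delta$ at $x$, while its chord over $[y,y+\delta]$ has slope at most $1/\delta$. Hence $x\ge y$.

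Let $q$ be the largest integer in $[1,1/\delta]$ such that $\mathcal E_x(pn\pm p\kappa(q-1))\le1$ for at least one sign. Fix such a sign, and let $F(\zeta)=\Phi^\pm_{n,q}(\zeta-x-i\theta_0)$. We claim that
\begin{equation}\label{eq:claim}
|\LL F(\zeta)|\lesssim\varepsilon\qquad(\Re\zeta\le x-\delta).
\end{equation}
If $q+1>1/\delta$, then $1/q\le2\delta$. So \eqref{eq:claim} follows from Lemma~\ref{lem:test} and the sub-mean value inequality on discs of radius $\delta$.

Otherwise $\mathcal E_x(pn\pm a)>1$ for both signs, where $a=p\kappa q\ge2$. By convexity, $\mathcal E_x(m)\ge|m-pn|/a-1$ for all $m\ge0$. Therefore
\[
\Psi(x+t)-\Psi(x)=\sup_{m\ge0}\bigl(mt-\mathcal E_x(m)\bigr)\le pnt+1\qquad(|t|\le1/a),
\]
and in particular $x+1/a\le0$. By Lemma~\ref{lem:test}, the integral of $|e^{-n(\zeta-x)}\LL F(\zeta)|^p$ over a period of each line $\Re\zeta=x+t$, $|t|<1/a$, is $\lesssim\varepsilon^p/q$. The sub-mean value inequality on discs of radius $1/a$ gives $|\LL F|\lesssim\varepsilon$ on $\Re\zeta=x$. Now \eqref{eq:claim} follows from the maximum principle in the disc $|z|\le e^x$.

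The function $F$ does not depend on $g$. So, by Lemma~\ref{lem:dilation}, \eqref{eq:claim} remains true when $G$ is replaced by $G(\cdot+y-x)$. At the point $\zeta=x+i\theta_0+\delta\xi$ this is the desired inequality, with $\phi(\xi)=\Phi^\pm_{n,q}(\delta\xi)\in\mathcal F_j$.
\end{proof}

The next lemma supplies test functions at the places where $\Psi$ is about to become steep. Put $C_1:=3p\kappa$.

\begin{lemma}\label{lem:steep}
Let $Q=Q(x,I)$ be an admissible square of side $\delta$, and assume that $[x,x+\delta/C_1]$ is not admissible. Then there is a polynomial $f\in\H_0(\D)$ such that $F(\zeta)=f(e^\zeta)$ satisfies $|F|\gtrsim1$ on $Q$,
\[
|F'(x-t+i\theta)|\lesssim\frac{e^{-t/\delta}}\delta\quad(t>0),\qquad\mbox{and}\qquad
\int_I\sup_{t>0}|\LL F(x-t+i\theta)|^p\,d\theta\lesssim\varepsilon^p\delta.
\]
\end{lemma}

\begin{proof}
Let $1/\delta\le m\le C_1/\delta$. We claim that $\Psi(y)\ge\Psi(x)+m(y-x)-1$ for all $y\in\R$. For $y\le x$ this follows from convexity and $\Psi(x)-\Psi(x-\delta)\le1$. For $x\le y\le x+\delta/C_1$ it is trivial. For larger $y$, the hypothesis and convexity give $\Psi(y)\ge\Psi(x)+C_1(y-x)/\delta$; recall that $\Psi=\infty$ on $(0,\infty)$. This proves the claim, and Proposition~\ref{prop:Psi}~b) shows that $\mathcal E_x(m)\le1$.

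Let $n=\lceil\kappa/\delta\rceil$, $q=\lceil1/\delta\rceil$, and $F(\zeta)=\Phi^+_{n,q}(\zeta-x-i\theta_0)$, where $\theta_0$ is the center of $I$. Then $1/\delta\le pn\le pn'\le C_1/\delta$, so the last estimate follows from Lemma~\ref{lem:test} and \eqref{eq:max}. Moreover, $|F'(x-t+i\theta)|\le n'e^{-nt}$. Finally, let $\zeta\in Q$ and $\xi=\zeta-x-i\theta_0$. Then $|e^{n\xi}|\ge e^{-2\kappa}$, and $\Re e^{k\xi}\ge e^{-1}\cos\frac12$ for $0\le k<q$. Thus $|F(\zeta)|\gtrsim1$.
\end{proof}

\subsection{A Bloch-type estimate}
The following compactness lemma is what rules out cancellation.

\begin{lemma}\label{lem:compact}
Let $w$ be analytic on $\{\Re\xi<\frac12\}$, with $|w(\xi)|\le C_0|\xi|$ and $w'(0)=1$. Let $H$ be a polynomial of two variables with $\deg H\le N$, and let $\phi_j\in\mathcal F_j$ for $1\le j\le N+1$. Then
\[
\|H\|\le C\max_j\sup_{\Re\xi\le-1}\Bigl|\int_{-\infty}^0H\bigl(w(\xi),w(\xi+t)\bigr)\phi_j'(\xi+t)\,dt\Bigr|,
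\]
where $C$ depends only on $p$, $N$ and $C_0$.
\end{lemma}

\begin{proof}
Suppose not. The functions $w$ form a compact family, and so do the polynomials with $\|H\|=1$ and the measures defining $\mathcal F_j$. Also, $|\phi_j'(\xi)|\lesssim e^{\Re\xi}$ for $\Re\xi\le0$. By dominated convergence, there exist $w$, $H$ and $\phi_j$ as in the statement, with $\|H\|=1$, for which all the integrals vanish on $\{\Re\xi<-1\}$.

Write $H(u,v)=\sum_{n=0}^NR_n(u)(u-v)^n/n!$, and put
\[
\psi_j(\xi):=\frac1{N!}\int_{-\infty}^0\bigl(w(\xi)-w(\xi+t)\bigr)^N\phi_j'(\xi+t)\,dt,\qquad
\mathcal D:=\frac1{w'}\frac d{d\xi}.
\]
As in \eqref{eq:Tn}, $\mathcal D^{N-n}\psi_j$ is given by the same formula with $n$ in place of $N$. In particular $\mathcal D^N\psi_j=\phi_j$, and
\[
\sum_{n=0}^NR_n(w)\,\mathcal D^{N-n}\psi_j=0\qquad(1\le j\le N+1).
\]
Since $w$ is not constant and $H\ne0$, there is a disc in $\{\Re\xi<-1\}$ on which $w'$ and the leading coefficient of this linear differential equation have no zeros. The space of solutions on that disc has dimension at most $N$. So the $\psi_j$ are linearly dependent, and hence so are the $\phi_j$. This is impossible, because the $\phi_j$ are Laplace transforms of non-zero measures with disjoint compact supports.
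\end{proof}

\begin{proposition}\label{prop:bloch}
We have $\|P_0(g)\|_{H^\infty}\lesssim\varepsilon$. Moreover, there is $\beta\lesssim\varepsilon^{1/N}$ such that
\begin{equation}\label{eq:bloch}
\delta\,\lambda(G(\zeta))|G'(\zeta)|\le\beta\quad\mbox{whenever $[\Re\zeta,\Re\zeta+\delta]$ is admissible}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\zeta$ with $\Re\zeta<0$. For small $\delta$ we may apply Lemma~\ref{lem:point} with $\zeta_0=\zeta+\delta$, $j=1$ and $\xi=-1$. As $\delta\to0$, the integral is $P_0(G(\zeta))\phi(-1)+o(1)$, uniformly in $\phi\in\mathcal F_1$. Since $\phi(-1)\ge e^{-6\kappa}$, the first assertion follows.

By Lemma~\ref{lem:dilation}, it is enough to prove \eqref{eq:bloch} for the dilations $g_r$. So we may assume that the supremum $B$ of the left-hand side of \eqref{eq:bloch} is finite, and also that $B>0$. Choose an admissible interval $[y,y+\delta]$ and a point $\zeta_0$ with $\Re\zeta_0=y$ such that
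\[
\lambda(b)|\eta|\ge B/2,\quad\mbox{where}\quad b=G(\zeta_0),\quad\eta=\delta G'(\zeta_0).
\]
The left translates of $[y+\delta/2,y+\delta]$ are admissible, so $\lambda(G)|G'|\le2B/\delta$ on $\{\Re\zeta\le y+\delta/2\}$. Let $w(\xi):=(G(\zeta_0+\delta\xi)-b)/\eta$. Then $w'(0)=1$, and Proposition~\ref{prop:lambda}~c) gives
\[
\tfrac B2|w(\xi)|\le\lambda(b)\,|G(\zeta_0+\delta\xi)-b|\lesssim\varrho\bigl(G(\zeta_0+\delta\xi),b\bigr)\le2B|\xi|\qquad(\Re\xi<\tfrac12).
\]
By Lemmas~\ref{lem:point} and~\ref{lem:compact}, the polynomial $H(u,v)=K(b+\eta u,b+\eta v)$ satisfies $\|H\|\lesssim\varepsilon$. By the definition of $\lambda$, one of its coefficients has modulus $(\lambda(b)|\eta|)^k$ with $1\le k\le N$. Hence $B\lesssim\varepsilon^{1/N}$.
\end{proof}

\subsection{The Carleson estimate}
From now on $\varepsilon$ is so small that $\beta\le1$ and $\|P_0(g)\|_{H^\infty}\le1$. Let $Q=Q(x,I)$ be an admissible square of side $\delta$. We denote by $\zeta_Q$ the midpoint of its left side, and we put $b_Q:=G(\zeta_Q)$. By \eqref{eq:bloch}, $\lambda(G)|G'|\le\beta/\min(t,\delta)$ on the line $\Re\zeta=x-t$. Integrating along the left side of $Q$ and then horizontally, we obtain
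\begin{equation}\label{eq:growth}
\varrho\bigl(G(x-t+i\theta),b_Q\bigr)\le\beta\Bigl(1+\frac t\delta+\log^+\frac\delta t\Bigr)\qquad(t>0,\ \theta\in I).
\end{equation}
In particular,
\begin{equation}\label{eq:lefthalf}
\varrho(G,b_Q)\le3\beta\quad\mbox{on the \emph{left half} $\{\delta/2\le t\le\delta,\ \theta\in I\}$ of $Q$}.
\end{equation}
The \emph{dyadic subsquares} of $Q$ are the squares $Q'=Q(x,I')$, where $I'$ is $I$ or a dyadic subinterval of $I$. They are admissible, and their left halves cover $Q$. If $Q'\ne Q$, then $\zeta_{Q'}$ lies in the left half of the parent of $Q'$.

\begin{proposition}\label{prop:halfmeasure}
If $\varepsilon=\varepsilon(p,N)$ is small enough, then for every admissible square $Q=Q(x,I)$ of side $\delta$ the function $W:=\lambda(b_Q)(G-b_Q)$ satisfies
\[
\Bigl|\Bigl\{\theta\in I:\sup_{0<t\le\delta}|W(x-t+i\theta)|>6\Bigr\}\Bigr|\le\frac\delta2.
\]
\end{proposition}

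\begin{proof}
By parts b) and c) of Proposition~\ref{prop:lambda},
\begin{equation}\label{eq:Wlip}
|W(\zeta)-W(\zeta')|\lesssim\varrho\bigl(G(\zeta),G(\zeta')\bigr)\quad\mbox{whenever $|W(\zeta')|\le2$}.
\end{equation}
Let $H=K_{b_Q}$, so that $\|H\|=1$ and $K(G(\zeta),G(\zeta'))=H(W(\zeta),W(\zeta'))$. Regard $H(u,v)$ as a polynomial in $u$. One of its coefficients is a polynomial in $v$ of norm $1$. So Lemma~\ref{lem:minmod} gives an interval $[\rho,\rho+c_N]\subset[1,2]$ such that
\begin{equation}\label{eq:goodv}
\|H(\cdot,v)\|\gtrsim1\qquad(\rho\le|v|\le\rho+c_N).
\end{equation}

Consider the maximal dyadic subsquares $Q'$ of $Q$ with $|W(\zeta_{Q'})|\ge\rho$. They differ from $Q$, since $W(\zeta_Q)=0$. If $\varepsilon$ is small, \eqref{eq:lefthalf} and \eqref{eq:Wlip} show that $|W(\zeta_{Q'})|\le\rho+c_N$. They also show that $|W|<3$ on the left side of each $Q'$ and on $Q\setminus\bigcup Q'$. Fix one such square $Q'=Q(x,I')$, of side $\delta'$, and let $v=W(\zeta_{Q'})$. The intervals $I'$ do not overlap, so it suffices to show that
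\[
Z:=\Bigl\{\theta\in I':\sup_{0<t\le\delta'}|W(x-t+i\theta)|>6\Bigr\}
\]
has measure at most $\delta'/2$.

If $[x,x+\delta'/C_1]$ is admissible, then $\lambda(G)|G'|\le C_1\beta/\delta'$ on $Q'$ by \eqref{eq:bloch}. Thus $|W-v|\lesssim\beta$ on $Q'$, and $Z$ is empty for small $\varepsilon$.

Otherwise, let $F$ be given by Lemma~\ref{lem:steep} for $Q'$. By \eqref{eq:goodv} and Lemma~\ref{lem:minmod}, there is $\rho'\in[3,6]$ such that $|H(u,v)|\gtrsim1$ for $|u|=\rho'$. Let $\theta\in Z$. Since $|W|<3$ on the left side of $Q'$, by continuity there is a point $\zeta=x-t_0+i\theta\in Q'$ with $|W(\zeta)|=\rho'$. By \eqref{eq:Wlip}, and by \eqref{eq:growth} applied to $Q'$,
\begin{align*}
\bigl|\LL F(\zeta)&-H(W(\zeta),v)F(\zeta)\bigr|\\
&\le\int_{t_0}^\infty\bigl|H\bigl(W(\zeta),W(x-t+i\theta)\bigr)-H(W(\zeta),v)\bigr|\,|F'(x-t+i\theta)|\,dt\\
&\lesssim\beta\int_0^\infty\Bigl(1+t+\log^+\frac1t\Bigr)^Ne^{-t}\,dt\lesssim\beta.
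\end{align*}
As $|H(W(\zeta),v)F(\zeta)|\gtrsim1$, we get $|\LL F(\zeta)|\gtrsim1$ for small $\varepsilon$. The last estimate of Lemma~\ref{lem:steep} now gives $|Z|\lesssim\varepsilon^p\delta'$. Hence $|Z|\le\delta'/2$ if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[{\bf Last step in the proof of Theorem~\ref{thm:lower}}]
For an admissible square $Q=Q(x,I)$ of side $\delta$, put
\[
m_Q(\theta):=\sup_{0<t\le\delta}\varrho\bigl(G(x-t+i\theta),b_Q\bigr)\qquad(\theta\in I).
\]
By Propositions~\ref{prop:halfmeasure} and~\ref{prop:lambda}~c), there is a constant $C_2$ such that $|\{m_Q>C_2\}|\le\delta/2$ for all such $Q$.

Consider the maximal dyadic subsquares $Q'=Q(x,I')$ with $\varrho(b_{Q'},b_Q)>C_2+3$. By \eqref{eq:lefthalf}, each $I'$ is contained in $\{m_Q>C_2\}$, so $\sum|I'|\le\delta/2$. Also by \eqref{eq:lefthalf}, $\varrho(b_{Q'},b_Q)\le C_3:=C_2+6$, and $\varrho(G,b_Q)\le C_3$ on $Q\setminus\bigcup Q'$. Thus $m_Q\le C_3+\sum_{Q'}\one_{I'}m_{Q'}$, and induction on $k$ gives
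\begin{equation}\label{eq:JN}
|\{m_Q>kC_3\}|\le2^{-k}\delta\qquad(k\in\N).
\end{equation}

Let $W=\lambda(b_Q)(G-b_Q)$ and $U=(1+|W|^2)^{N+1}$. By Proposition~\ref{prop:lambda},
\[
\Delta U\ge(1+|W|^2)^N|W'|^2\gtrsim\lambda(G)^2|G'|^2\quad\mbox{and}\quad U\lesssim\bigl(1+\varrho(G,b_Q)\bigr)^{2N+2}.
\]
So Lemma~\ref{lem:green} and \eqref{eq:JN} yield
\[
\int_{\frac12Q}\lambda(G)^2|G'|^2\,dA_x\lesssim\int_I(1+m_Q)^{2N+2}\,d\theta\lesssim\delta.
\]
This means that $[\lambda(g)g']\lesssim1$, and Lemma~\ref{lem:half} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

For $H^p$ we have $E_\mu\equiv1$, so all squares are admissible and $\|g'\|_{\Cm}\simeq\sup_{r<1}\|g_r\|_{BMOA}$, with the usual Carleson seminorm. Hence, for $k\in\N$, $g\in\B^k_\mu$ if and only if $g^k\in BMOA$. At the other extreme, the Carleson condition reduces to a pointwise one for weights with regular decay. In this section, constants may depend on the weight.

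\begin{proposition}\label{prop:example}
Let $\varphi\in C^2[0,1)$. Assume that $r\varphi'(r)$ is non-decreasing, that $\varphi'(r)\to\infty$ as $r\to1^-$, and that $\varphi''\le C(1+\varphi')^2$. If $d\mu=c\,re^{-2\varphi(r)}\,dr$, then every log-subharmonic function $h$ satisfies
\[
\|h\|_{\Cm}\simeq\sup_{z\in\D}\frac{h(z)}{1+\varphi'(|z|)}.
\]
\end{proposition}

\begin{proof}
Let $\psi(x):=1+2e^x\varphi'(e^x)\simeq1+\varphi'(e^x)$. The hypotheses give $0\le\psi'\le C\psi^2$. So $1/\psi$ is Lipschitz on $(-\infty,0)$, and it tends to $0$ at $0$.

For $m>0$, the probability measure $e^{mx}d\nu(x)/\mu_m$ has density $e^{-v}$, where $v'=\psi-3-m$. Its mean is $x_m$. The convex function $v$ is minimal at a point $y_m$ with $\psi(y_m)=m+3$. Jensen's inequality, convexity and integration by parts give the known inequality (cf.\ \cite{Fr})
\[
v(x_m)-v(y_m)\le\int(v-v(y_m))e^{-v}\,dx\le\int(x-y_m)v'e^{-v}\,dx\le1.
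\]
On the other hand, with $\tau=\psi(x_m)/\psi(y_m)$,
\[
v(x_m)-v(y_m)\ge\frac1C\int_{y_m}^{x_m}\bigl(\psi-\psi(y_m)\bigr)\frac{\psi'}{\psi^2}\,dx=\frac1C\Bigl(\log\tau+\frac1\tau-1\Bigr).
\]
Hence $\tau\simeq1$, that is, $\psi(x_m)\simeq m+3$. Now $m\mapsto x_m$ is an increasing bijection from $(0,\infty)$ onto $(\bar x,0)$, where $\bar x$ is the mean of $\nu$. Moreover, $\Psi'(x_m)=m$, and $\Psi=0$ on $(-\infty,\bar x]$. Therefore
\begin{equation}\label{eq:Psiprime}
\Psi'+3\simeq\psi\quad\mbox{on $(-\infty,0)$}.
\end{equation}

If $[x-\delta,x]$ is admissible, then $\int_{x-\delta}^x\psi\lesssim1$ by \eqref{eq:Psiprime}. Since $(\log\psi)'\le C\psi$, it follows that $\delta\psi(x)\lesssim1$. This gives the upper estimate of $\|h\|_{\Cm}$.

Conversely, \eqref{eq:Psiprime} and the properties of $1/\psi$ show that $[y,y+c/\psi(y)]$ is admissible for all $y<0$, if $c>0$ is small. So \eqref{eq:pointwise} gives $h^\flat(y+i\theta)\lesssim\|h\|_{\Cm}\psi(y)$. This is the required bound for $|z|\ge\frac12$, and the maximum principle extends it to $\D$.
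\end{proof}

\begin{corollary}
Let $\omega=e^{-2\varphi}$, with $\varphi$ as in Proposition~\ref{prop:example}, and let $0<p<\infty$. Then the norm on $A^p_{\omega^{p/2}}$ of an $N$-letter $g$-word with $n\ge1$ letters $T_g$ is comparable to \eqref{eq:source}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:words}, and apply Proposition~\ref{prop:example} to $\frac p2\varphi$ and $h=|g|^{\frac Nn-1}|g'|$.
\end{proof}

By \cite[Proposition~2.1]{CFPP2}, the first two of the four conditions defining $\mathcal{SW}$ already imply the hypotheses of Proposition~\ref{prop:example}. These hypotheses also hold for the standard weights $(1-|z|^2)^\alpha$, $\alpha>0$, which are not in $\mathcal{SW}$.

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. \textbf{47} (2015), 519--532.

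\bibitem{ACFPP1} A. Aleman, C. Cascante, J. F\`abrega, D. Pascuas and J. A. Pel\'aez, \emph{Composition of analytic paraproducts}, J. Math. Pures Appl. \textbf{158} (2022), 293--319; arXiv:2111.08540.

\bibitem{ACFPP2} A. Aleman, C. Cascante, J. F\`abrega, D. Pascuas and J. A. Pel\'aez, \emph{Words of analytic paraproducts on Hardy and weighted Bergman spaces}, J. Math. Pures Appl. \textbf{188} (2024), 179--214; arXiv:2311.05972.

\bibitem{AC} A. Aleman and J. A. Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. \textbf{85} (2001), 157--176.

\bibitem{AS1} A. Aleman and A. G. Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. \textbf{28} (1995), 149--158.

\bibitem{AS2} A. Aleman and A. G. Siskakis, \emph{Integration operators on Bergman spaces}, Indiana Univ. Math. J. \textbf{46} (1997), 337--356.

\bibitem{Ca} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

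\bibitem{CFPP1} C. Cascante, J. F\`abrega, D. Pascuas and J. A. Pel\'aez, \emph{On the radicality property for spaces of symbols of bounded Volterra operators}, J. Funct. Anal. \textbf{287} (2024), 110658.

\bibitem{CFPP2} C. Cascante, J. F\`abrega, D. Pascuas and J. A. Pel\'aez, \emph{Words of analytic paraproducts on Bergman spaces induced by smooth rapidly decreasing weights}, arXiv:2504.09105.

\bibitem{CK} J. Clunie and T. K\"ovari, \emph{On integral functions having prescribed asymptotic growth.~II}, Canad. J. Math. \textbf{20} (1968), 7--20.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. \textbf{175} (2000), 308--329.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Fr} M. Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. \textbf{69} (1997), 515--522.

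\bibitem{Lu} W. Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. \textbf{175} (2006), 19--45.

\bibitem{MP} \'A. M. Moreno and J. A. Pel\'aez, \emph{Improvement of a Hardy--Littlewood inequality and applications to the boundedness of analytic paraproducts on mixed norm spaces}, arXiv:2605.28080.

\bibitem{PP} J. Pau and J. A. Pel\'aez, \emph{Embedding theorems and integration operators on Bergman spaces with rapidly decreasing weights}, J. Funct. Anal. \textbf{259} (2010), 2727--2756.

\bibitem{PR} J. A. Pel\'aez and J. R\"atty\"a, \emph{Weighted Bergman spaces induced by rapidly increasing weights}, Mem. Amer. Math. Soc. \textbf{227} (2014), no.~1066.

\bibitem{St} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem{Z} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

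\end{thebibliography}

\end{document}
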